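\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}

\title[Cyclic groups with the periodic tiling property]{A short proof of the classification of cyclic groups with the periodic tiling property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fan and Zhang determined the finite cyclic groups in which every non-periodic tile has a periodic tiling complement. We give a short, self-contained proof of their theorem, in the following form: the property fails in $\Z_N$ exactly when $N$ is a proper multiple of $p^2q^2$ for two distinct primes $p,q$. One direction is a divisibility argument. The other is a single explicit tile that works for all such $N$.
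\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite abelian group. Two subsets $\Omega,T\subset G$ form a {\bf tiling pair} if the addition map $\Omega\times T\to G$ is a bijection. We then call $\Omega$ a {\bf tile} and $T$ a {\bf tiling complement} of $\Omega$. A {\bf period} of a set $A\subset G$ is an element $g\neq0$ with $A+g=A$, and a nonempty set that has a period is {\bf periodic}. Following Fan and Zhang \cite{FZ}, we say that $G$ has the {\bf periodic tiling property} ({\bf PT property}) if each tile of $G$ is periodic or has at least one periodic tiling complement. The trivial group is counted as having this property by convention.

The notion relaxes an older one. Haj\'os \cite{H49} asked for the groups in which every tiling pair has a periodic member; these are said to have the {\bf Haj\'os property}. Work of Haj\'os, R\'edei, de Bruijn \cite{dB1,dB2} and Sands \cite{S57,S62} settled the question. The cyclic groups with the Haj\'os property are the subgroups of
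\[
\Z_{p^nq},\qquad \Z_{p^2q^2},\qquad \Z_{p^2qr},\qquad \Z_{pqrs},
\]
where $p,q,r,s$ are distinct primes. For the PT property the list is as follows.

\begin{theorem}[{\cite[Theorem 1.1]{FZ}}]\label{thm:main}
A finite cyclic group has the PT property if and only if it is a subgroup of
\[
\Z_{p_1^np_2\cdots p_k}\qquad\text{or}\qquad \Z_{p_1^2p_2^2}
\]
for some distinct primes $p_i$ and some $n\geq1$. Equivalently, $\Z_N$ fails to have the PT property if and only if $p^2q^2$ is a proper divisor of $N$ for some distinct primes $p,q$.
\end{theorem}

The two forms agree because the orders of the listed subgroups are the integers with at most one repeated prime factor, together with the integers $p^2q^2$.

The only earlier proof that we know is the one in \cite{FZ}. It has four components:
\begin{itemize}
\item an auxiliary uniform version of the PT property, with a theorem that extends it from $G$ to $G\times\Z_m$ for square-free $m$ coprime to $|G|$;
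\item Sands' theorem that $\Z_{p^2q^2}$ has the Haj\'os property, which is quoted;
\item separate counterexamples in $\Z_{p^2q^2r}$ and $\Z_{p^3q^2}$;
\item a theorem that the PT property passes to the subgroups of any group that is not a $2$-group, proved by lifting counterexamples through three kinds of extension.
\end{itemize}

We prove the second form of Theorem \ref{thm:main} directly. The proof needs no auxiliary property, no passage to subgroups and no result on the Haj\'os property. Beyond elementary algebra, it uses only the irreducibility of the cyclotomic polynomials.

Here is the idea. Suppose that $(\Omega,T)$ is a tiling pair of $\Z_N$ and that $\Omega$ violates the PT property. We show that every prime factor of $N$ divides $|\Omega|$, that $|T|$ has two prime factors $p\neq q$, and that $|\Omega|=|T|=pq$ is impossible. Hence $p^2q^2$ properly divides $N$. Conversely, for every such $N$ we write down a tile in which each $N/r$, with $r$ a prime factor of $N$, is a difference of two points but is not a period. Such a tile violates the PT property.

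The tools are classical. Lemma \ref{lem:dil} is the dilation theorem of Tijdeman \cite[Theorem 1]{Tij}, with the proof of Coven and Meyerowitz \cite[Lemma 3.1]{CM}. Step 1 of Proposition \ref{prop:nec} is the argument of \cite[Lemma 2.3]{CM}, and a version of it appears in \cite{FZ}. Step 2 is a weak form of a result of Sands \cite{S57} on factors of prime power size. Lemma \ref{lem:pq} also follows from de Bruijn's description of vanishing sums of roots of unity \cite{dB2} by a count which, as we recall it, is the one Sands used for $\Z_{p^2q^2}$. The tile of Proposition \ref{prop:suf} is an instance of de Bruijn's construction \cite{dB1}, in which a row of bricks is shifted in one layer and a column in another (see also \cite[Section 4]{KM}). The cyclic counterexamples of \cite{FZ} are of this type too, and they also exclude periodic complements by means of differences. Our contribution is the direct route through the prime factors of $|\Omega|$ and $|T|$, and a choice of coset representatives that makes de Bruijn's construction work for all $N$ at once.

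Section \ref{sec:pre} contains three short lemmas, and Section \ref{sec:proof} proves Theorem \ref{thm:main}. We close with some remarks in Section \ref{sec:dis}.

\section{Preliminaries}\label{sec:pre}

From now on $G=\Z_N$ with $N\geq2$. For a prime $r\mid N$, put
\[
u_r=N/r,\qquad H_r=\langle u_r\rangle .
\]
The periods of a set form a subgroup together with $0$, and every non-trivial subgroup of $G$ contains some $H_r$. So a nonempty set is periodic if and only if some $u_r$ is a period of it.

We compute in the ring $\Z[X]/(X^N-1)$ and write $A(X)=\sum_{a\in A}X^a$ for $A\subset G$. Then $g\neq 0$ is a period of $A$ if and only if $(1-X^g)A(X)=0$, and $(\Omega,T)$ is a tiling pair if and only if
\begin{equation}\label{eq:tiling}
\Omega(X)\,T(X)=G(X).
\end{equation}
An element of the ring is zero if and only if it vanishes at every $N$-th root of unity.

\subsection{Dilation of a tiling pair}

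\begin{lemma}\label{lem:dil}
Let $(A,B)$ be a tiling pair of $G$, and let $k\geq1$ be coprime to $|A|$. Then each element of $G$ equals $ka+b$ for exactly one $(a,b)\in A\times B$. In particular, $(kA,B)$ is a tiling pair and $|kA|=|A|$.
\end{lemma}

\begin{proof}
We can apply the prime factors of $k$ one at a time, so assume that $k$ is prime. Then
\[
A(X^k)B(X)\equiv A(X)^kB(X)=A(X)^{k-1}G(X)=|A|^{k-1}G(X)\pmod k .
\]
Hence none of the $N$ coefficients of $A(X^k)B(X)$ is zero. They are non-negative integers with sum $|A||B|=N$, so they all equal $1$.
\end{proof}

\subsection{Two tests for periodicity}

\begin{lemma}\label{lem:diff}
Let $(\Omega,T)$ be a tiling pair of $G$, where $T$ lies in a subgroup of order $M>1$. Put $\Delta(X)=\prod_{r\mid M}(1-X^{u_r})$, the product being over primes. Then
\[
\Delta(X)\,\Omega(X)=0\qquad\text{or}\qquad \Delta(X)\,T(X)=0.
\]
\end{lemma}

\begin{proof}
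Let $d=N/M$, and let $U$ be the set of $N$-th roots of unity $\zeta$ with $\Delta(\zeta)\neq0$. It is enough to show that $\Omega(X)$ or $T(X)$ vanishes on all of $U$. Since $\zeta^{u_r}=(\zeta^d)^{M/r}$, the number $\zeta^d$ is a primitive $M$-th root of unity for every $\zeta\in U$. As $T\subset dG$, we have $T(X)=P(X^d)$ for some integer polynomial $P$. The $M$-th cyclotomic polynomial is irreducible, so $T(X)$ vanishes either everywhere on $U$ or nowhere on $U$. In the second case $\Omega(X)$ vanishes on $U$ by \eqref{eq:tiling}, because $1\notin U$ and $G(\zeta)=0$ for $\zeta\neq1$.
\end{proof}

\begin{lemma}\label{lem:pq}
Let $p,q$ be distinct prime factors of $N$, and let $S\subset G$ have $pq$ elements. If $(1-X^{u_p})(1-X^{u_q})S(X)=0$, then $S$ is periodic.
\end{lemma}

\begin{proof}
The element $p-H_p(X)=\sum_{j=0}^{p-1}(1-X^{ju_p})$ is a multiple of $1-X^{u_p}$, so $1-X^{u_q}$ annihilates $(p-H_p(X))S(X)$. The coefficient of $X^x$ in this product is
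\[
f(x)=p\,\mathbf 1_S(x)-|S\cap(x+H_p)| .
\]
Thus $f(x+u_q)=f(x)$, and $S'=\{x:f(x)>0\}$ is a union of cosets of $H_q$. By the formula for $f$, the set $S'$ is obtained from $S$ by deleting the cosets of $H_p$ that $S$ contains entirely. So $|S'|$ is divisible by both $q$ and $p$. Hence either $S'=S$ and $u_q$ is a period of $S$, or $S'=\emptyset$ and $u_p$ is a period of $S$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The two propositions of this section are the two directions of the theorem.

\subsection{Cyclic groups with the PT property}

\begin{proposition}\label{prop:nec}
If $\Z_N$ does not have the PT property, then $p^2q^2$ is a proper divisor of $N$ for some distinct primes $p,q$.
\end{proposition}

\begin{proof}
Let $(\Omega,T)$ be a tiling pair such that neither $\Omega$ nor any of its tiling complements is periodic.

\medskip
\noindent{\bf Step 1: every prime $r\mid N$ divides $|\Omega|$.}
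Otherwise, put $T'=\{x\in G: rx\in T\}$. By Lemma \ref{lem:dil}, for each $g\in G$ there is exactly one $\omega\in\Omega$ with $rg-r\omega\in T$, that is, with $g-\omega\in T'$. So $T'$ is a tiling complement of $\Omega$. It has the period $u_r$, a contradiction.

\medskip
\noindent{\bf Step 2: $|T|$ has at least two distinct prime factors.}
We have $|T|>1$, since $\Omega\neq G$. Suppose that $|T|$ is a power of a prime $p$, and write $N=p^nk$ with $p\nmid k$. By Lemma \ref{lem:dil}, $kT$ is a tiling complement of $\Omega$, and it lies in the subgroup of order $p^n$. By Lemma \ref{lem:diff}, $u_p$ is a period of $\Omega$ or of $kT$, a contradiction.

\medskip
\noindent{\bf Step 3: conclusion.}
Take distinct primes $p,q$ dividing $|T|$. They divide $|\Omega|$ by Step 1, so $p^2q^2$ divides $|\Omega||T|=N$. If $N=p^2q^2$, then $|\Omega|=|T|=pq$. In that case Lemma \ref{lem:diff} with $M=N$, followed by Lemma \ref{lem:pq}, shows that $\Omega$ or $T$ is periodic. Hence $N\neq p^2q^2$.
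\end{proof}

\subsection{Cyclic groups without the PT property}

\begin{proposition}\label{prop:suf}
If $p,q$ are distinct primes and $p^2q^2$ is a proper divisor of $N$, then $\Z_N$ does not have the PT property.
\end{proposition}

\begin{proof}
Put $a=N/p^2$ and $b=N/q^2$, so that $K=\langle a\rangle\oplus\langle b\rangle$ is a proper subgroup of $G$. The brick
\[
T=\{ia+jb: 0\le i<p,\ 0\le j<q\}
\]
tiles $K$ with complement $L=H_p+H_q=\langle pa\rangle\oplus\langle qb\rangle$. In this tiling, the row $H_p+T=\langle a\rangle+\{0,b,\dots,(q-1)b\}$ is invariant under translation by $a$. Likewise, the column $H_q+T$ is invariant under translation by $b$. Shifting the row, or the column, gives two more tiling complements of $T$ in $K$:
\[
\Omega_1=(L\setminus H_p)\cup(a+H_p),\qquad
\Omega_2=(L\setminus H_q)\cup(b+H_q).
\]
Put $w=u_p+u_q$. Since $a,b\notin L$, we have
\begin{equation}\label{eq:four}
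\Omega_1\cap\{0,u_p,u_q,w\}=\{u_q,w\},\qquad
\Omega_2\cap\{0,u_p,u_q,w\}=\{u_p,w\}.
\end{equation}

Choose a set $C$ of representatives of the cosets of $K$ other than $K$ itself, such that
\[
u_r\in C\quad\text{for every prime } r\mid N \text{ with } r\neq p,q.
\]
This is possible because $u_r+K$ has order $r$ in $G/K$, so these elements lie in distinct non-trivial cosets. The set $C$ is nonempty; fix $c\in C$. Define
\[
\Omega=\Omega_1\cup(\Omega_2+C).
\]
Then $(\Omega,T)$ is a tiling pair of $G$, since each coset of $K$ is tiled separately.

For each prime $r\mid N$, the following table gives points $x$ and $y$ with the stated properties. Every entry is read off from \eqref{eq:four}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & x\in\Omega,\ \ x+u_r\in\Omega & y\notin\Omega,\ \ y+u_r\in\Omega\\ \hline
r=p & x=u_q & y=c\\
r=q & x=u_p+c & y=0\\
r\neq p,q & x=w & y=u_p
\end{array}
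\]
The last column shows that no $u_r$ is a period of $\Omega$, so $\Omega$ is not periodic. If a tiling complement $T'$ of $\Omega$ had the period $u_r$, then for $t\in T'$ the identity
\[
(x+u_r)+t=x+(t+u_r)
\]
would give two representations of one element in $\Omega+T'$. So $\Omega$ has no periodic tiling complement.
\end{proof}

\section{Discussion}\label{sec:dis}

The smallest cyclic group without the PT property is $\Z_{72}$. For $p=2$, $q=3$ and $C=\{1\}$, the construction gives
\[
\Omega=\{12,18,24,48,54,60\}\cup\{9,13,33,37,57,61\},\qquad T=\{0,8,16,18,26,34\}.
\]
Here $T$ is the brick of de Bruijn's original example; see \cite[Section 4]{CM}.

The condition in Theorem \ref{thm:main} for the PT property to fail passes from $N$ to its multiples. So the fact that subgroups of a cyclic group inherit the PT property, which is an ingredient of the proof in \cite{FZ}, becomes a corollary here.

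Our argument relies on $G$ having only one subgroup of each prime order. It does not cover the results of \cite{FZ} on non-cyclic groups, where the uniform PT property and the theorem on subgroups have further uses.

\end{document}
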